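\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\hw}{\text{hw}}
\newcommand{\lw}{\text{lw}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{On the Decoupling of Ghosts in Non-Critical ${\cal W}$-Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Wess-Zumino-Witten realization of non-critical ${\cal W}$-strings, gauge fixing entangles the ghosts with the matter and gravity sectors. We show that a polynomial change of variables makes them free for every Lie algebra and every $sl(2)$ embedding, and for a Lie superalgebra whenever the spins of the fermionic currents differ by less than one. For all basic classical superalgebras other than $osp(1|2n)$ this condition is also necessary. For the principal reductions of $psl(n|n)$, $osp(3|2)$ and $D(2,1;\alpha)$ we prove a gauge independent obstruction: there is no polynomial BRST charge, classical or quantum and at any levels, whose total supercurrent is a sum of matter, gravity and ghost parts.
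\end{abstract}

\maketitle

\section{Introduction}

A non-critical ${\cal W}$-string is built from two copies of a ${\cal W}$ algebra, one for matter and one for gravity, and from a ghost pair for each current. These are tied together by a nilpotent BRST charge. Because the algebra is non-linear, the charge is not given by the usual cubic formula, and it has been approached in several ways. One can solve the nilpotency conditions directly, as was done for the non-critical ${\cal W}_3$ string \cite{BLNW,BSS} and the critical ${\cal W}_4$ string \cite{Horn}. For algebras that close quadratically there are general formulas \cite{SSvN}, whose first orders have been extended to superalgebras \cite{ALRS}. The theory of first class constraints always provides a classical charge, but only as a power series in the ghosts \cite{HT}. Finally, for the principal reductions of Lie algebras the cohomology has been constructed by categorical methods, without exhibiting a charge \cite{Dhillon}.

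The approach that concerns us is the Lagrangian one of Deckmyn, Siebelink, Troost and Sevrin \cite{DSTS}. They couple two Drinfeld-Sokolov (DS) reduced Wess-Zumino-Witten (WZW) models and obtain a gauge fixed action for any $sl(2)$ embedding. The ghosts in this action are hidden inside the WZW functionals. For ${\cal W}_3$ they extracted them and found a free ghost system and the known BRST charge. For the general case they left three questions open. Does the recursion that extracts the ghosts terminate? Can the resulting ghost Lagrangian be made free? Can the change of variables be inverted? They expected the recursion to terminate for superalgebras too.

For superalgebras the issue is a real one. The ghosts of fermionic currents commute, and some of their products have conformal weight zero, so that dimensional analysis allows infinitely many terms. An infinite series of normal ordered products does not in general define an operator on the ghost Fock space.

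In this paper we answer the three questions. Section \ref{action} recalls the gauge fixed action. In section \ref{decouple} we compute its ghost Lagrangian in closed form and remove all ghost interactions by an invertible change of variables. The result is polynomial for every Lie algebra. It is polynomial for a superalgebra if the largest and smallest spins $\Delta_\pm$ of the fermionic currents satisfy
\begin{equation}
\Delta_+-\Delta_-<1 .
\label{gap}
\end{equation}
In section \ref{obstr} we show that (\ref{gap}) is sharp. If it fails for a basic classical superalgebra other than $osp(1|2n)$, no polynomial decoupling exists, and the recursion of \cite{DSTS} does not terminate.

One might hope that another gauge, or quantum corrections, would cure this. In section \ref{nogo} we therefore put the Lagrangian aside and examine an arbitrary BRST charge. We prove that for $psl(n|n)$, $osp(3|2)$ and $D(2,1;\alpha)$ no polynomial charge acts in the standard way on the antighost of the lowest supercurrent. The last two reductions are the ${\cal SW}(3/2,2)$ and ${\cal SW}(3/2,3/2,2)$ algebras associated with $Spin(7)$ and $G_2$ holonomy \cite{RD,HRD}.

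\section{The gauge fixed action}\label{action}

\subsection{Conventions}

We mostly follow the notation of \cite{DSTS}. Let $\g$ be a finite-dimensional complex Lie (super)algebra with a non-degenerate even invariant form $\str$. We fix an $sl(2)$ in its even part, with $[e_0,e_\pm]=\pm e_\pm$ and $[e_+,e_-]=2e_0$, and write $\g_j$ for the eigenspaces of $e_0$. The spaces $\g_\hw$ and $\g_\lw$ of highest and lowest weight vectors are dual under $\str$. The operator $E_-=\ad e_-$ has a partial inverse $L$, with kernel $\g_\hw$ and
\begin{equation}
LE_-=1-\Pi_\lw ,\qquad E_-L=1-\Pi_\hw .
\end{equation}
It raises the grade by one, it is antisymmetric, and its image is orthogonal to $\g_\hw$.

We put $D[A]=\partial-\ad A$. For $X$ with values in $\g_\hw$ we put $I[X]=1-LD[X]$. The inverse of $I[X]$ is a finite geometric series, because $LD[X]$ raises the grade. Applying $L$ to $D[e_-+X]C$ shows that
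\begin{equation}
D[e_-+X]\,C\in\g_\hw\quad\Longleftrightarrow\quad C=I[X]^{-1}\Pi_\lw C .
\label{preserve}
\end{equation}
With $\langle X,Y\rangle=\frac1{\pi x}\int\str XY$, the only property of the WZW action that we need is its variation,
\begin{equation}
\delta\left(\kappa{\cal S}^-[g]\right)=\langle X,\db J\rangle ,\qquad
\delta g=Xg,\qquad J=\tfrac\kappa2\,\partial g\,g^{-1}.
\label{var}
\end{equation}

An expression is called {\em local} if it is a polynomial in the currents, the ghosts and their $z$ derivatives. Its {\em order} is the number of antighosts. The derivative $\partial$ has weight one. The $\g_j$ component of a current or of an antighost has weight $j+1$, which for a highest weight current is its spin. The $\g_j$ component of a ghost or of a gauge parameter has weight $j$. All operations below preserve these assignments and the ghost number.

\subsection{The action and its BRST symmetry}

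Take two WZW fields $v_\alpha$, $\alpha=M,G$, with levels $\kappa_M=-\kappa_G\neq0$, and $\g$-valued ghosts $B,C$. By (\ref{var}), the action $\sum_\alpha\kappa_\alpha{\cal S}^-[v_\alpha]+\langle B,\db C\rangle$ is invariant under the nilpotent transformation
\begin{equation}
sv_\alpha=Cv_\alpha,\qquad sC=\tfrac12[C,C],\qquad sB=J_M+J_G+[B,C].
\end{equation}
Write $A_\alpha=\partial v_\alpha v_\alpha^{-1}$. We now require $B$ and $A_M+A_G-2e_-$, and also their BRST variations, to be of highest weight. These conditions are preserved by $s$. By (\ref{preserve}) their solution is
\begin{equation}
A_\alpha=e_-+\frac{2V_\alpha-[b,C]}{\kappa_\alpha},\qquad B=b,\qquad
C=I\!\left[\frac{V_M}{\kappa_M}+\frac{V_G}{\kappa_G}\right]^{-1}c ,
\label{A}
\end{equation}
with $V_\alpha,b\in\g_\hw$ and $c\in\g_\lw$. The action becomes
\begin{equation}
S=\kappa_M{\cal S}^-[v_M]+\kappa_G{\cal S}^-[v_G]+\langle b,\db c\rangle ,\qquad sb=V_M+V_G .
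\label{S}
\end{equation}
This is the gauge fixed action of \cite{DSTS}. We have left out the coupling to the background field, which is the BRST exact term $s\langle\widehat\mu,b\rangle$.

We say that the ghosts {\em decouple} if there is a change of variables that brings $S$ to the form
\begin{equation}
S_0=\kappa_M{\cal S}^-[w_M]+\kappa_G{\cal S}^-[w_G]+\langle b,\db c\rangle ,\qquad
\partial w_\alpha w_\alpha^{-1}=e_-+\frac{2W_\alpha}{\kappa_\alpha},\quad W_\alpha\in\g_\hw .
\label{S0}
\end{equation}
Here $w_\alpha=h_\alpha v_\alpha$. The new ghosts and the matrix elements of $h_\alpha$ in the adjoint representation must be local, and the same must hold for the inverse transformation.

\section{Decoupling the ghosts}\label{decouple}

In this section we first construct the change of variables as a power series in the antighosts, for arbitrary $\g$. We then show that the series is finite under the condition (\ref{gap}).

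\subsection{The ghost Lagrangian}

The first step is the recursion of \cite{DSTS}. We look for $\varphi_\alpha$ in the image of $L$ such that $w_\alpha=e^{\varphi_\alpha}v_\alpha$ is in the highest weight gauge. At order $n\ge1$ this condition reads
\begin{equation}
I[2V_\alpha/\kappa_\alpha]\,\varphi_\alpha^{(n)}=LR_\alpha^{(n)},
\label{rec}
\end{equation}
where $R^{(n)}_\alpha$ is built from $[b,C]$ and the lower orders of $\varphi_\alpha$. It has a unique local solution. Since $W_\alpha=V_\alpha+O(b)$, we can solve for $V_\alpha$ by iteration and use $(w_\alpha,b,c)$ as variables.

The WZW functionals can now be evaluated exactly. Along the path $e^{-\tau\varphi}w$, $0\le\tau\le1$, the current is
\begin{equation}
J(\tau)=\frac\kappa2e_-+W-\frac\kappa2\int_0^\tau d\tau'\,e^{-\tau'\ad\varphi}\,D[e_-+2W/\kappa]\,\varphi ,
\end{equation}
and by (\ref{var}) the action changes at the rate $\langle\db\varphi,J(\tau)\rangle$. The term with $e_-$ is a total derivative. The term with $W$ vanishes, because $\varphi$ is orthogonal to $\g_\hw$. Therefore $S=S_0+\Theta$, with
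\begin{equation}
\Theta=-\sum_\alpha\frac{\kappa_\alpha}2\sum_{k\ge0}\frac1{(k+2)!}
\left\langle\db\varphi_\alpha,\,(-\ad\varphi_\alpha)^k\,D[e_-+2W_\alpha/\kappa_\alpha]\,\varphi_\alpha\right\rangle .
\label{Theta}
\end{equation}
This is the ghost interaction that was found to vanish for ${\cal W}_3$ in \cite{DSTS}. In general it starts at order two. At each order it is local and contains exactly one $\db$.

\subsection{Removing the interactions}

These two properties suffice to remove $\Theta$, by a version of Moser's argument for the Darboux theorem \cite{Moser}. Given local expressions $\eta_\alpha,\zeta\in\g_\lw$ and $\rho\in\g_\hw$, consider the variation
\begin{equation}
Yw_\alpha=\left(I[2W_\alpha/\kappa_\alpha]^{-1}\eta_\alpha\right)w_\alpha,\qquad Yb=\rho,\qquad Yc=\zeta .
\label{Y}
\end{equation}
By (\ref{preserve}) it preserves the highest weight gauge, and it acts locally on $W_\alpha$. As $I^{-1}\eta-\eta$ lies in the image of $L$, eq.(\ref{var}) gives
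\begin{equation}
YS_0=\sum_\alpha\langle\eta_\alpha,\db W_\alpha\rangle+\langle\rho,\db c\rangle-\langle\db b,\zeta\rangle .
\label{YS}
\end{equation}
Every local functional that contains exactly one $\db$ can be brought to this form by partial integration in $z$.

Suppose that the interaction starts with a term $\Theta_n$ of order $n\ge2$, and choose $Y_n$ with $Y_nS_0=\Theta_n$. Then $\eta_\alpha$ and $\rho$ have order $n$ and $\zeta$ has order $n-1$. So $Y_n$ raises the order by at least $n-1\geq 1$, and $e^{-Y_n}$ is an invertible change of variables. It gives
\begin{equation}
e^{-Y_n}(S_0+\Theta)=S_0+e^{-Y_n}\Theta-\frac{1-e^{-Y_n}}{Y_n}\,\Theta_n .
\end{equation}
The new interaction is again local with one $\db$, and it starts at order $n+1$ or higher. Applying this step for $n=2,3,\dots$ brings $S$ to the form $S_0$.

\subsection{Termination and the BRST charge}

Assume (\ref{gap}), and choose $p$ with $\Delta_+-1<p<\Delta_-$. If there are no fermionic currents, any $p$ will do. Define a modified weight by adding $p$ times the ghost number to the weight. For a fermionic current of spin $\Delta$, the antighost then has modified weight $\Delta-p>0$ and the ghost has $1-\Delta+p>0$. Thus all commuting variables have positive modified weight. Each anticommuting variable occurs at most once in a monomial, and only finitely many variables have modified weight below a given bound. Hence there are only finitely many monomials of given weight and ghost number.

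Every component of $\varphi_\alpha$, $h_\alpha$, $W_\alpha$ and the new ghosts has a fixed weight and ghost number, and the same is true for the inverse transformation. All these series are therefore finite. We have shown the following.

{\em The ghosts decouple for every $sl(2)$ embedding in a Lie algebra, and for every embedding in a Lie superalgebra that satisfies (\ref{gap}).}

A similar finiteness of weight spaces underlies the theorem that DS reduction commutes with tensoring with an integrable module \cite{ACF}.

The BRST charge follows by Noether's argument. In the new variables $s$ is local and preserves the highest weight gauge. It thus has the form (\ref{Y}), with odd parameters $\eta_\alpha$. Regard $\bar z$ as time. Then $sS_0=0$ states that the one-form
\begin{equation}
\oint\str\Big(\sum_\alpha\eta_\alpha\,\delta W_\alpha+sb\,\delta c+\delta b\;sc\Big)
\end{equation}
has vanishing integral along every closed curve in field space. It is therefore closed and, being polynomial, it equals $\delta Q$ for a local $Q$. This means that $Q$ generates $s$ through the brackets of the two ${\cal W}$ algebras and of the free ghosts. The part of $Q$ of order $n$ contains $n+1$ ghosts $c$, so that
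\begin{equation}
Q=\sum_{n\ge0}\frac1{n+1}\oint\str\big((sb)_n\,c\big),\qquad (sb)_0=W_M+W_G ,
\end{equation}
where $(sb)_n$ is the part of $sb$ of order $n$. Since $s^2=0$, the bracket $\{Q,Q\}$ commutes with $b$ and $c$. As it has ghost number two, it vanishes.

\section{The obstruction for superalgebras}\label{obstr}

We now prove the converse.

{\em Let $\g$ be one of $sl(m|n)$ with $m\ne n$, $psl(n|n)$, $osp(m|2n)$ with $m\ge2$, $D(2,1;\alpha)$, $G(3)$ or $F(4)$. If (\ref{gap}) fails, the ghosts do not decouple, and the recursion (\ref{rec}) does not terminate.}

We use the description of these algebras in \cite{Kac} and of their $sl(2)$ embeddings in \cite{CM}.

\subsection{A rank condition}

Consider constant fields whose anticommuting components vanish and whose commuting components are complex numbers. Take $2V_M/\kappa_M=2V_G/\kappa_G=X$. By (\ref{preserve}) and (\ref{A}), the possible values of $A_M$ include
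\begin{equation}
A=e_-+X+[b,C],
\label{test}
\end{equation}
after a rescaling of $b$. Here $X$ is any even element of $\g_\hw$, $b$ is any odd element of $\g_\hw$, and $C$ is any odd element that commutes with $e_-+X$.

If the ghosts decouple, $h_M$ is constant on such a configuration, so $A$ is conjugate to an element of $e_-+\g_\hw$. The same holds if the recursion terminates, with $h_M=e^{\varphi_M}$. Now every $x\in e_-+\g_\hw$ satisfies $\tau\,\mathrm{Ad}(\tau^{e_0})x\to e_-$ as $\tau\to0$, and ranks cannot increase in a limit. Let $\ga$ be a simple ideal of the even part. In every representation of $\ga$, the $\ga$ components must then satisfy
\begin{equation}
\operatorname{rank}A^k\ \ge\ \operatorname{rank}e_-^{\,k}\qquad\text{for all }k.
\label{rank}
\end{equation}
It suffices to find one element (\ref{test}) that violates this.

The following polynomial on $\ga_{-1}$ will be useful:
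\begin{equation}
d(x)=\prod_{j>0}\Big(\det\big[(\ad x)^{2j}:\ga_j\to\ga_{-j}\big]\Big)^{2j}.
\end{equation}
The powers of $\ad e_-$ have maximal rank on each graded piece. Hence $d(e_-)\ne0$, and any zero of $d$ violates (\ref{rank}) in the adjoint representation. Let $K$ be the Killing form of $\ga$, and $e^\ga_0,e^\ga_\pm$ the components of the embedding in $\ga$. For $y\in\ga_0$,
\begin{equation}
d(e^{\ad y}x)=e^{-2K(e_0^\ga,y)}\,d(x).
\label{char}
\end{equation}
Every $J\in\ga_{-1}$ is of the form $[y,e_-]$, and $K(e_+^\ga,[y,e_-])=-2K(e^\ga_0,y)$. Therefore
\begin{equation}
\frac{d}{d\tau}\log d(e_-^\ga+\tau J)\Big|_{\tau=0}=K(e_+^\ga,J).
\label{dlog}
\end{equation}
Whenever the polynomial $d(e_-^\ga+\tau J)$ is not constant, it has a zero.

\subsection{Embeddings in several factors}

Suppose that the embedding has non-zero components in two or more simple ideals, one of which is $\ga$. The odd part then contains a module $R'\otimes R''$, where $\ga$ acts on $R'$ and the other ideals act on $R''$. The two factors contain highest weight vectors $v',v''$ of spins $j',j''>0$. The vector
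\begin{equation}
b=j''\,(e_-v')\otimes v''-j'\,v'\otimes(e_-v'')
\end{equation}
is of highest weight, and $[e_+^\ga,b]=2j'j''\,v'\otimes v''$ is a non-zero highest weight vector. Choose $C\in\g_\lw$ of grade $-j'-j''$ that pairs non-trivially with the latter. Then $[b,C]$ has grade $-1$, and
\begin{equation}
\str\big(e_+^\ga[b,C]\big)=\str\big([e_+^\ga,b]\,C\big)\ne0 .
\end{equation}
On $\ga$ the form $\str$ is a multiple of $K$. So by (\ref{dlog}), $A=e_-+\tau[b,C]$ violates (\ref{rank}) for some $\tau$.

The principal embedding in $psl(n|n)$ shows what happens. Here $e_-=\mathrm{diag}(e,e)$, with $e$ a principal nilpotent $n\times n$ matrix. For $V_\alpha=0$ and
\begin{equation}
b=\beta\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
c=\gamma\begin{pmatrix}0&0\\e&0\end{pmatrix}
\label{psl}
\end{equation}
we find $A_\alpha=(1-\beta\gamma/\kappa_\alpha)\,e_-$. The recursion then produces the infinite series $\varphi_\alpha=\log(1-\beta\gamma/\kappa_\alpha)\,e_0$.

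\subsection{Embeddings in one factor: the classical series}

Now let the embedding lie in a single simple ideal $\ga$. The odd part is a sum of copies of an $\ga$-module $R$ and its dual. Under $sl(2)$, $R$ splits into irreducible blocks, and a block of dimension $\lambda$ gives currents of spin $(\lambda+1)/2$. If (\ref{gap}) fails, there are a large and a small block with dimensions $\lambda\ge\lambda'+2$.

For the classical series, $R$ is the defining module of $sl$, $so$ or $sp$. Since $\g\ne osp(1|2n)$, there is an even element $H$ commuting with $\ga$ such that the odd part contains a copy of $R$ with $H=-1$ and its dual with $H=1$. One can take $H$ in the centre of the even part for $sl(m|n)$, and in the other factor otherwise. For $b=x+x^*$ and $C=u+u^*$ in $R\oplus R^*$, the $\ga$ component of $[b,C]$ is the projection on $\ga$ of
\begin{equation}
x\otimes u^*+u\otimes x^*,
\end{equation}
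up to a rescaling of $x$ and $x^*$.

We call a block {\em single} if it has odd dimension for $so$, or even dimension for $sp$. These blocks can be chosen non-degenerate and mutually orthogonal. The other blocks come in isotropic dual pairs, and we treat all blocks of $sl$ as paired. By Kostant's theorem \cite{Kostant}, $X$ can be chosen to give $e_-+X$ any characteristic polynomial on a paired block, and any even or odd one on a single block. For $sl$ the total trace must vanish, which will be the case below.

On the large block we choose the polynomial $t^{\lambda-1}(t-1)$ if it is paired, and $t^{\lambda-2}(t^2-1)$ if it is single. On the small block we choose a polynomial $q(t)$, to be fixed shortly. On the remaining blocks we put $X=0$, and we add $H$ to $X$.

Let $u$ and $u^*$ be the eigenvector and eigencovector with eigenvalue one on the large block. Then $C=u+u^*$ commutes with $e_-+X$. For $x$ and $x^*$ we take multiples of the highest weight vector and covector of the small block. On that block $x^*(t-e_--X)^{-1}x$ is a non-zero multiple of $1/q(t)$.

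If the small block is paired, $A$ preserves its sum with $\mathbb Cu$. The characteristic polynomial there is $(t-1)q(t)+a$, where $a$ can be set to one by scaling $b$. The choice
\begin{equation}
q(t)=\frac{t^{\lambda'+1}-1}{t-1}
\end{equation}
makes it equal to $t^{\lambda'+1}$. For $so$ and $sp$ the dual subspace is then nilpotent as well.

If the small block is single, we identify $u^*$ with a vector of eigenvalue $-1$. Then $A$ preserves the sum of the small block and the span of $u,u^*$. The characteristic polynomial there is $(t^2-1)q(t)+at^\epsilon$, with $\epsilon=1$ for $so$ and $\epsilon=0$ for $sp$. With $a=1$ and
\begin{equation}
q(t)=t^\epsilon\,\frac{t^{\lambda'+2-\epsilon}-1}{t^2-1}
\end{equation}
it equals $t^{\lambda'+2}$.

In both cases $A$ is nilpotent of order at most $\lambda-1$ on what remains of the large block and its partner. So $A^{\lambda-1}$ vanishes on all the blocks involved, unless the small block is single and $\lambda=\lambda'+2$.

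In that last case the large block is single too, and we proceed differently. Take $X=0$, let $C$ be the lowest vector $u$ of the large block, and let $b$ be $\tau$ times the highest vector of the small block, placed in the dual copy. Then $A$ has grade $-1$. On the two blocks, $A^{\lambda-1}$ can be non-zero only on the highest vector $v$ of the large block. There are two paths from $v$ to $u$, one through each block, and they give $A^{\lambda-1}v=(a_1+a_2\tau^2)u$ with $a_1a_2\ne0$. This vanishes for suitable $\tau$.

Thus we can always arrange that $A^{\lambda-1}=0$ on the blocks involved, while $A=e_-$ on the others. Since $e_-^{\lambda-1}\ne0$ on the large block, (\ref{rank}) is violated.

\subsection{Embeddings in one factor: the exceptional algebras}

If $\ga=sl(2)$, all fermionic currents have the same spin. This leaves $\ga=G_2$ with $R={\bf 7}$, and $\ga=so(7)$ with $R={\bf 8}$. The non-trivial block decompositions are
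\begin{align}
{\bf 7}:&\quad (2^21^3),\ (3\,2^2),\ (3^21),\ (7),\nonumber\\
{\bf 8}:&\quad (2^21^4),\ (2^4),\ (3\,2^21),\ (3^21^2),\ (4^2),\ (7\,1).
\end{align}
Condition (\ref{gap}) fails for $(3^21)$, $(3\,2^21)$, $(3^21^2)$ and $(7\,1)$. In each of these $R$ contains a non-null singlet $x$.

Placing $x$ and $u\in R$ in the two copies of $R$, we obtain for the $\ga$ component of $[b,C]$ a multiple of the projection $\pi(x,u)$ of $x\wedge u$ on $\ga$. The compact groups $G_2$ and $Spin(7)$ act transitively on orthonormal pairs in $R$, and $K$ is definite on their Lie algebras. Hence $K(\pi(x,u),\pi(x,u))$ is a non-zero multiple of the Gram determinant of $x$ and $u$.

In the first three cases, let $u_0$ be the middle vector of a non-degenerate three-dimensional block, and put $y=\pi(x,u_0)$. Then $y$ is the middle vector of a spin one multiplet, with $K(y,y)\ne0$ and $K(e_0,y)=0$. The element $J=[y,e_-]$ is of the form $[b,C]$, with $C$ of lowest weight. By (\ref{char}), $d$ is constant along
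\begin{equation}
e^{\tau\ad y}e_-=e_-+\tau J+\tfrac12\tau^2[y,J]+\cdots .
\end{equation}
But $K(e_+,[y,J])=2K(y,y)\ne0$. By (\ref{dlog}), $d(e_-+\tau J)$ therefore has a non-zero term in $\tau^2$, and so it has a zero.

In the case $(7\,1)$ the embedding is principal, and lies in the $G_2$ that fixes $x$. Choose $e_-+X$ regular semisimple in this $G_2$, and let $u$ be its zero weight vector in the ${\bf 7}$. Then $\pi(x,u)$ is non-zero and lies in the Cartan subalgebra of $so(7)$ that contains $e_-+X$. For some $\tau$, the element $e_-+X+\tau\pi(x,u)$ is not regular, whereas $e_-$ is. This violates (\ref{rank}) in the adjoint representation, and completes the proof.

In particular, among the principal embeddings in basic classical superalgebras, the ghosts decouple precisely for $sl(n|1)$, $osp(1|2n)$ and $osp(2|2n)$.

\section{${\cal W}$-superstrings without a polynomial BRST charge}\label{nogo}

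The obstruction above concerns one Lagrangian. In this section we start instead from two ${\cal W}$ algebras and free ghosts, and make no assumption about where the BRST charge comes from.

\subsection{The requirement}

We consider the principal reductions of $psl(n|n)$ with $n\ge2$, $D(2,1;\alpha)$ and $osp(3|2)$. They may be classical or quantum, and the levels are arbitrary. In the quantum case we mean the universal algebras, whose generators obey no relations. Their spins are
\begin{equation}
\begin{array}{l|l|l}
&\text{bosonic}&\text{fermionic}\\ \hline
psl(n|n)&2,3,\dots,n\ \text{(twice)}\ &1,2,\dots,n\ \text{(for each charge $\pm1$)}\\
D(2,1;\alpha)&2,2,2&3/2,\ 3/2,\ 5/2\\
osp(3|2)&2,2&3/2,\ 5/2
\end{array}
\label{spins}
\end{equation}
The charge in the first line is the outer $U(1)$ that distinguishes the two off-diagonal blocks. In the other two cases we give all fields charge zero. For $psl(2|2)$ the operator products can be found in \cite{FRR}.

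By a polynomial BRST charge we mean a nilpotent $Q=\oint j$, where $j$ is a finite sum of (normal ordered) monomials. We require $j$ to have weight one, ghost number one and charge zero, and to start with $\sum_ac^a(W^M_a+W^G_a)$. The generators of each sector may be normalized in any way.

Let $F$ be the spin one current of charge $+1$ for $psl(n|n)$, and the $N=1$ supercurrent in the other cases. Let $\beta$ be its antighost. The symmetry generated by $F$ is a linear one, and it should act on the three sectors separately, as it does in the ordinary superstring. We therefore ask that
\begin{equation}
[Q,\beta]=F^M+F^G+F^{\text{gh}},
\label{req}
\end{equation}
where $F^{\text{gh}}$ is any expression in the ghosts alone. Nothing is required of the other antighosts. We shall prove the following.

{\em For these algebras there is no polynomial BRST charge that satisfies (\ref{req}).}

\subsection{The zero mode algebra}

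Discard all terms that contain a derivative, and keep only the first order poles of the operator products. This is Zhu's $C_2$ quotient, a Poisson superalgebra. For the ghosts it is the polynomial algebra in $b,c$ with the canonical bracket. For the quantum ${\cal W}$ algebra of a simple Lie superalgebra with a non-degenerate even form, it is at every level the algebra of polynomials on the Slodowy slice $e_-+\g_\hw$ \cite{Nak}. The classical algebra gives the same quotient. Its bracket is obtained by putting $\partial=0$ in the ${\cal W}$ transformations: the function $\str(\eta X)$, $\eta\in\g_\lw$, generates
\begin{equation}
\delta_\eta X=-\Pi_\hw[X,\eta]+\Pi_\hw\big[X,L[X,\eta]\big]-\cdots .
\label{slice}
\end{equation}

From now on $Q$ denotes the image of $j$ in this quotient. It is a polynomial and satisfies (\ref{req}). Nilpotency implies that $\{Q,Q\}$ commutes with the ghosts. Having ghost number two, it must vanish.

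Let $F$ have spin $\Delta$ and charge $q$. The table (\ref{spins}) shows three facts:
\begin{enumerate}
\item[(i)] there is exactly one current $U$ of spin $\Delta+1$ and charge $q$, and it is fermionic;
\item[(ii)] there is no neutral current of spin one;
\item[(iii)] there is no current of spin $2\Delta+1$ and charge $2q$.
\end{enumerate}
Denote the currents of spin $\Delta$ and charge $q$ by $F_1=F,\dots,F_r$. Here $r=2$ for $D(2,1;\alpha)$, and $r=1$ otherwise. We need one more fact:
\begin{enumerate}
\item[(iv)] the part of $\{U,U\}$ that is bilinear in the $F_i$ and $U$ is a non-zero multiple of $FU$.
\end{enumerate}

To check (iv), write $U=\str(uX)$ with $u\in\g_\lw$, and let $u^*\in\g_\hw$ be dual to $u$. Let $x$ be the part of $X$ that contains the $F_i$. The quadratic term in (\ref{slice}) gives two contributions, which are equal because $L$ is antisymmetric. Up to a non-zero constant, their sum is $U$ times
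\begin{equation}
\ell(x)=\str\Big(u^*\big[L[x,u],u\big]\Big).
\end{equation}
For $psl(n|n)$, $x$ and $u$ are the two matrices in (\ref{psl}). Then $[x,u]=e_-$, $Le_-=e_0$ and $[e_0,u]=-u$, so that $\ell\ne0$.

For $D(2,1;\alpha)$ we use the presentation with non-zero parameters $\sigma_1+\sigma_2+\sigma_3=0$ \cite{Sch}. The odd part is $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, with bracket
\begin{equation}
[a_1a_2a_3,a'_1a'_2a'_3]=\sigma_1\,\psi(a_2,a_2')\,\psi(a_3,a_3')\,P_1(a_1,a_1')+\text{cyclic}.
\end{equation}
Here $\psi$ is the symplectic form, and $P_i$ is the symmetric invariant map into the $i$th $sl(2)$. We have $u=(---)$ and
\begin{equation}
x=x_1(-++)+x_2(+-+)+x_3(++-),\qquad x_1+x_2+x_3=0 .
\end{equation}
Then $[x,u]\propto\sum_i\sigma_ix_i\,e_-^{(i)}$. Moreover $Le_-^{(i)}=e_0^{(i)}$ and $[e_0^{(i)},u]=-u/2$. Hence
\begin{equation}
\ell(x)\propto\sum_i\sigma_ix_i\propto\str(fx),\qquad f=\sigma_1(+--)+\sigma_2(-+-)+\sigma_3(--+).
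\end{equation}
The vector $f$ is of lowest weight, and $[f,f]\propto\sigma_1\sigma_2\sigma_3\,e_-$. So $f$ is the odd generator of the principal $osp(1|2)$, and $\str(fX)$ is the $N=1$ supercurrent $F$.

Finally, for $\sigma_1=\sigma_2$ the elements invariant under the exchange of the first two factors form $osp(3|2)$. This subalgebra contains $u$, $u^*$ and $f$, so the same computation applies.

\subsection{The nilpotency condition}

Assign to each variable the two-component degree
\begin{equation}
(\text{weight},\text{charge})+(\text{ghost number})\times(\Delta,q).
\end{equation}
Put $N=(\Delta+1,q)$ and $E=(1,0)$. Both $Q$ and $U$ have degree $N$, and the $F_i$ have degree $N-E$. A current of degree $\delta$ has a ghost of degree $N-\delta$ and an antighost of degree $\delta-N+E$. By (i), the variables of degree zero are the antighosts $\beta_1=\beta,\dots,\beta_r$ of the $F_i$ and the ghost $\gamma$ of $U$. They commute, and generate a polynomial ring ${\cal R}$.

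In $\{Q,Q\}$ we set to zero all variables except these and $F_i^\alpha,U^\alpha$, and we extract the coefficient of $F_i^\alpha U^{\alpha'}$. Each term of $\{Q,Q\}$ is a product of $\partial Q/\partial z$, $\{z,z'\}$ and $\partial Q/\partial z'$, for two variables $z,z'$. A derivative $\partial Q/\partial z$ can contribute an element of ${\cal R}$, a multiple of $F_i$, or a multiple of $U$ only if $z$ has degree $N$, $E$ or $0$, respectively.

Suppose first that $z$ and $z'$ are currents. Their bracket has no constant term, so one of the two derivatives contributes an element of ${\cal R}$, and by (i) the corresponding variable is $U^\alpha$. No current has degree $0$, and by (ii) none has degree $E$. So the other variable is $U^\alpha$ as well, and this contribution is given by (iv).

Suppose next that $z$ and $z'$ are conjugate ghosts. By (iii), no ghost or antighost has degree $N$. So one derivative supplies $F_i$ and the other supplies $U$, and the latter is taken with respect to $\beta_k$ or $\gamma$.

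To write the result, let $\Gamma_\alpha\in{\cal R}$ be the coefficient of $U^\alpha$ in $Q$. For $g\in{\cal R}$, let $\xi_{i\alpha}g$ be the coefficient of $F_i^\alpha$ in $\{Q,g\}$. The $\xi_{i\alpha}$ are derivations of ${\cal R}$, and $\{Q,Q\}=0$ gives
\begin{equation}
\xi_{i\alpha}\Gamma_{\alpha'}=\delta_{i1}\,\delta_{\alpha\alpha'}\,\nu_\alpha\Gamma_\alpha^2 ,
\label{master}
\end{equation}
with non-zero constants $\nu_\alpha$. The leading term of $Q$ and the requirement (\ref{req}) give
\begin{equation}
\Gamma_\alpha=\gamma+O(\beta_k),\qquad \xi_{i\alpha}\beta_k=\delta_{ik}+O(\beta_l),\qquad \xi_{i\alpha}\beta=\delta_{i1}.
\label{bc}
\end{equation}
It follows that the rational function
\begin{equation}
g=\frac1{\nu_M\Gamma_M}+\frac1{\nu_G\Gamma_G}+\beta
\end{equation}
is annihilated by all the $\xi_{i\alpha}$.

The $r+1$ vector fields $\xi_{1G},\dots,\xi_{rG},\xi_{1M}$ are generically independent. Indeed, the matrix $\xi_{iG}\beta_k$ has non-zero determinant and $\xi_{iG}\Gamma_M=0$, whereas $\xi_{1M}\Gamma_M\ne0$. As there are only $r+1$ variables, $g$ is constant. It has ghost number $-1$, so it is zero. This can be rewritten as
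\begin{equation}
(1+\nu_M\beta\,\Gamma_M)\,(1+\nu_G\beta\,\Gamma_G)=1 .
\label{unit}
\end{equation}
By (\ref{bc}) neither factor is constant, and the product of two non-constant polynomials cannot equal one. This proves the claim.

Equations (\ref{master}) and (\ref{bc}) do have power series solutions. For $r=1$ and $\nu_M=-\nu_G$ one can take $\Gamma_M=\gamma$ and $\Gamma_G=\gamma/(1-\nu_G\beta\gamma)$. What (\ref{unit}) shows is that the two series cannot both terminate.

The result also applies to the $N=2$ super-${\cal W}_3$ algebra, the principal reduction of $sl(3|2)$, if $Q$ is invariant under charge conjugation and $F$ is the invariant supercurrent. Charge conjugation is the involution whose fixed subalgebra is $osp(3|2)$. On its fixed locus the derivatives of $Q$ in the normal directions vanish, and (\ref{slice}) reduces to the bracket of $osp(3|2)$. The restriction of $Q$ would then be a solution of the problem that we have just excluded.

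\section{Conclusions}

We have brought the gauge fixed action of two coupled WZW models to a form with free ghosts. The change of variables is polynomial and invertible for all Lie algebras, and for all superalgebras whose fermionic spins differ by less than one. This extends the ${\cal W}_3$ result of \cite{DSTS} at the classical level. Beyond that range the expectation of \cite{DSTS} fails for every basic classical superalgebra other than $osp(1|2n)$: the ghost current can move the WZW current to an orbit that does not meet the highest weight gauge. For $psl(n|n)$, $osp(3|2)$ and $D(2,1;\alpha)$, neither another gauge nor quantum corrections can produce a polynomial charge with a standard total supercurrent.

Some cases remain open. We have not decided the embeddings in $osp(1|2n)$ that violate (\ref{gap}). The argument of section \ref{nogo} does not exclude charges in which the matter and gravity supercurrents in (\ref{req}) are multiplied by functions of the ghosts. It also uses two sectors and freely generated algebras, so it says nothing about critical strings or about realizations with additional relations or additional fields.

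\end{document}
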